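# Exact subsonic solitary waves in a bistable chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a chain of bistable springs carries solitary waves that are slower than sound and emit no radiation. Earlier simulations produced subsonic pulses that shed energy and became trapped. For every speed in an explicit interval we construct an exact, exponentially localized wave, on a uniform background strain that is selected together with the wave. The spinodal region may have any width and slope, and the result extends to nonlinear and smooth springs. We also show that a nonmonotone force is necessary for such waves, and that for an open set of trilinear springs they exist in the unstrained chain.

## I. Introduction

Bistable elements allow a mechanical metamaterial to store energy, change its configuration, and transmit strongly nonlinear signals [1]. The simplest model is a mass-spring chain with a double-well nearest-neighbor energy.

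Two kinds of traveling waves are well established in this setting. Solitary waves are localized, but the known ones on a stable background are supersonic [2–6]; see Ref. [7] for a review. Phase boundaries are subsonic, but they carry a nondecaying train of lattice waves [8,9]. Their existence was proved for a biquadratic energy at near-sonic speeds [10], and then for perturbations with a small spinodal region [11].

Simulations point to a third kind. Katz and Givli [12] found envelope packets that decelerate and reverse. Yasuda *et al.* [13] found a subsonic pulse that switches each spring to the second phase and back. It eventually radiates and stops, leaving an effective impurity. They left open whether exact traveling waves are associated with such pulses. The difficulty is that a subsonic pulse always resonates with a linear wave, so an exact one is an embedded soliton [14]. Resonant radiation is known to cancel for special masses in lattices with internal resonators [15]. We know of no proof of such a cancellation in a monatomic nearest-neighbor chain.

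Here we give that proof. It is nonperturbative and covers both the hardening and the softening chain of Ref. [13], under a suitable uniform prestrain. We factorize the linear lattice operator as in the theory of random walks [16,17]. The absence of radiation then says that the force in the tail is a weighted average of the forces behind it. We combine this with single-crossing arguments from total positivity [18] and a fixed-point problem for unimodal profiles, a class previously used for convex chains [19].

Section II introduces the model and states the results. Section III analyzes radiation-free profiles, and Section IV constructs the waves. Section V discusses what remains open. Three appendices complete the proofs.

## II. Bistable chains and subsonic waves

For unit masses with displacements $u_n$, the strains $r_n=u_n-u_{n+1}$, $n\in\mathbb Z$, obey

$$\ddot r_n=F(r_{n+1})-2F(r_n)+F(r_{n-1}).\tag{1}$$

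The main example is the continuous trilinear law

$$F(r)=\begin{cases}K_Ir,& r\le r_a,\\ K_S(r-r_S),& r_a\le r\le r_b,\\ K_{II}(r-r_{II}),& r\ge r_b,\end{cases}\tag{2}$$

with $K_S<0<K_I,K_{II}$. Its branches are Phase I, the spinodal region, and Phase II. We scale $K_I=1$, so the sound speed of Phase I is 1. More generally, we allow any law with the following properties.

**(A)** $F$ is Lipschitz, equals $r$ for $r\le r_a$, decreases strictly on $[r_a,r_b]$, and increases strictly on $[r_b,\infty)$. There are constants $0<\gamma_1\le\gamma_2$ such that, almost everywhere, $F'\le\gamma_2$ for $r>r_b$ and $F'\ge\gamma_1$ where $F(r)>F(r_a)$. Finally, $F(r)/r\to\gamma_\infty>0$ as $r\to\infty$.

For Eq. (2), $\gamma_1=\gamma_2=\gamma_\infty=K_{II}$.

Let $\Lambda(x)=(1-|x|)_+$, where $y_+=\max(y,0)$. A bounded profile gives a traveling wave $r_n(t)=r(n-ct)$ exactly when

$$c^2r=\Lambda*F(r)+\text{const}.\tag{3}$$

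The Fourier transform of $\Lambda$ is $S(q)=\sin^2(q/2)/(q/2)^2$. For $2/\pi\le c<1$ there is one resonant wavenumber $k>0$ with $S(k)=c^2$, and $k\le\pi$.

### A. Existence of subsonic solitary waves

**Theorem 1.** *Let $F$ satisfy (A), and let*

$$\frac2\pi\le c<\min(1,\sqrt{\gamma_1}),\qquad\text{with } c^2\ge\frac{\gamma_2}{2}\ \text{ if }\gamma_2>1.\tag{4}$$

*Then Eq. (3) has an even solution $r\in C^2(\mathbb R)$ such that, for some $z>1$:*

1. *$r(0)>r_b$, $r'<0$ on $(0,z]$, $r(z)=r_a$, and $r<r_a$ on $(z,\infty)$;*
2. *$r$ converges exponentially at $\pm\infty$ to a constant $r_\infty$ with $F(r_b)<r_\infty<r_a$.*

*Moreover, there is $\delta_0>0$ with the following property. Every continuous $\tilde F$ with $\sup|\tilde F-F|\le\delta_0$ and $\tilde F(r)=r$ for $r\le r_a-\delta_0$ has an exponentially localized solitary wave of speed $c$ on a background in this linear range.*

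Thus each spring visits Phase II and returns to its original strain, leaving neither a wake nor an impurity. The last statement covers $C^\infty$ double-well energies, obtained by convolving Eq. (2) with a narrow even mollifier.

The chain of Ref. [13] has $(K_I,K_S,K_{II})=(1,-1,1.5)$ and $(r_S,r_{II})=(0.4,1)$. It therefore has a wave for **every $c\in[\sqrt3/2,1)$**, with $-0.36<r_\infty<0.2$. For $K_{II}=0.5$, where the impacts of Ref. [13] produced no propagating pulse, there is a wave for **every $c\in[2/\pi,1/\sqrt2)$**. The reflection $r\mapsto r_{II}-r$, $F\mapsto-F$ exchanges the two phases. Hence every trilinear chain with $4/\pi^2<K_{II}/K_I<\pi^2/4$ has solitary waves slower than both sound speeds.

### B. Role of the background strain

The lower bound on $r_\infty$ in Theorem 1 reflects a necessary condition.

**Theorem 2.** *Let $F$ be any continuous function with $F(r)=r$ for $r\le r_a$, and let $2/\pi\le c<1$. Suppose that a solution of Eq. (3) tends to $r_\infty<r_a$ at $\pm\infty$, and that $\{x:r(x)>r_a\}$ is a nonempty interval. Then $F(r(x))<r_\infty$ somewhere in that interval. In particular, $F$ is not monotone.*

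Replacing $F$ by $F(\cdot+r_\infty)-r_\infty$ moves the background of any wave in Theorem 1 to zero and preserves the stiffnesses and the bistability. The next result shows that an unstrained chain need not be tuned in this way.

**Theorem 3.** *There is $\delta_1>0$ such that the following holds for each $r_a\in(3/10,\,3/10+\delta_1)$ and all sufficiently large $\kappa$. The law (2) with $(K_I,K_S,K_{II})=(1,-\kappa,1)$ and $r_{II}=1$, and every trilinear law with sufficiently close parameters, has an exponentially localized subsonic solitary wave with $r_\infty=0$.*

## III. Radiation-free profiles

### A. Factorization of the linear lattice

Throughout, $2/\pi\le c<1$. Since $k\le\pi$ and $c^2k^2=2(1-\cos k)$, the function

$$J(x)=\frac{\sin\big(k\Lambda(x)\big)}{c^2k}$$

is a probability density. In Appendix A we construct a probability density $b$ supported on $[0,1]$, Lipschitz on $[0,\infty)$ and positive on $[0,1)$, such that

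$$b(x)=J(x)+\int_0^\infty b(y)b(x+y)\,dy,\qquad x\ge0.\tag{5}$$

Writing $\check b(x)=b(-x)$ and $\delta$ for the Dirac mass, Eq. (5) says $\delta-J=(\delta-b)*(\delta-\check b)$.

Set $a(x)=\int_x^\infty b$ for $x\ge0$, $a(x)=0$ for $x<0$, and $N=a*\check a$. Then $a'=\delta-b$, so $N''=J-\delta$. Integration gives $N=(k\Lambda-\sin k\Lambda)/(c^2k^3)$, and hence

$$\Lambda-c^2\delta=c^2(\partial_x^2+k^2)N.\tag{6}$$

Let $u=\sum_{n\ge1}b^{*n}$, and let $U(y)=1+\int_0^yu$ be the renewal function. We use the following standard facts [16]. The density $u$ is locally bounded and positive on $(0,\infty)$, and $U(x+y)\le U(x)+U(y)$. For locally bounded $Y$, the equation $X=Y+b*X$ on $[0,\infty)$ has the unique locally bounded solution $X=Y+u*Y$.

Appendix A also proves the following properties of $h=b/a$ and $A(s)=a(1-s)$.

**Lemma 1.**

*(a) $h$ is strictly increasing on $[0,1)$. Hence, for $y>0$, the ratio $a(y+\sigma)/a(\sigma)$ is nonincreasing in $\sigma\in[0,1)$, and strictly decreasing while $y+\sigma<1$. In particular, $a(y+\sigma)\le a(y)a(\sigma)$.*

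*(b) For $0\le s\le1$ and $k\le q\le\pi$, we have $A(s)\le\sin^2(qs/2)/\sin^2(q/2)$ and $A(s)\le s^2/c^2$. For $0<s\le1/2$, we have $sA'(s)>A(s)$.*

*(c) For $0<v<1$,*

$$\Lambda(v)=c^2[h(v)-h(0)]a(v)+\int_0^1U(1-y)a(v+y)\,dy.$$

### B. Tail behavior

Let $z\ge1$, and let $f$ be an even continuous force profile satisfying

$$f(x)=\int_0^1b(\sigma)f(x-\sigma)\,d\sigma,\qquad x\ge z.\tag{7}$$

According to Eq. (3), it generates a strain with negative slope

$$p_f(x)=-c^{-2}(\Lambda*f)'(x)=c^{-2}\Big[\int_{x-1}^xf-\int_x^{x+1}f\Big].\tag{8}$$

By Eq. (7), $a*f$ is constant on $[z,\infty)$, and therefore so is $N*f$. Equation (6) gives

$$p_f=-f'\quad\text{on }(z,\infty).\tag{9}$$

This is the equation of motion in Phase I.

Such a tail contains no radiation. Suppose $f_-\le f\le f_+$ on $[x_0-1,x_0]$, with $x_0\ge z$. By Eq. (7), these bounds persist for $x\ge x_0$. Let $\beta=\min(1,\min_{[0,3/4]}b)$. Applying Eq. (7) first on $[x_0,x_0+\frac12]$ and then on $[x_0+\frac12,x_0+1]$ gives

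$$f_+-f(x)\ge\frac{\beta^2}{4}\int_{x_0-1/4}^{x_0}(f_+-f),\qquad x_0\le x\le x_0+1.$$

The same holds for $f-f_-$. The oscillation of $f$ therefore shrinks by a factor $1-\beta^2/16$ per unit length, and $f$ converges exponentially to

$$f_\infty=(a*f)(z)\Big/\int_0^1a.\tag{10}$$

By Eqs. (8) and (9), $f'$ also decays exponentially.

We now impose the shape produced by a bistable spring. Call $f$ *admissible* if, in addition, it is Lipschitz, $f(z)=0$, and for some $w\in(z-1,z)$ it is nonincreasing on $[0,w]$ and nondecreasing on $[w,z]$, with $f(w)<0$. Write

$$\mu=-f',\qquad \ell=z-w,\qquad M=\int_0^\ell a(\sigma)|\mu(z-\sigma)|\,d\sigma.$$

Then $0<M<|f(w)|$. The function $\mu(z-\sigma)$ is nonpositive for $0<\sigma<\ell$ and nonnegative for $\ell<\sigma<1$. Equation (7) says $a*\mu=0$ on $[z,\infty)$, and in particular

$$\int_0^1a(\sigma)\mu(z-\sigma)\,d\sigma=0.\tag{11}$$

**Lemma 2.** *If $f$ is admissible, then $f<0$ on $(z,\infty)$ and $f(w)<f_\infty<0$.*

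*Proof.* Put $D(y)=-f(z+y)$ for $y\ge0$. With convolutions taken on the half-line, $a*\mu=0$ becomes

$$a*D'=D-b*D=d,\qquad d(y)=-\int_0^1a(y+\sigma)\mu(z-\sigma)\,d\sigma.\tag{12}$$

By Eq. (11),

$$d(y)=\int_0^1\Big[\frac{a(y+\ell)}{a(\ell)}-\frac{a(y+\sigma)}{a(\sigma)}\Big]a(\sigma)\mu(z-\sigma)\,d\sigma.$$

Lemma 1(a) makes the integrand nonnegative and gives $d>0$ on $(0,1-\ell)$. Dropping the part $\sigma>\ell$ in Eq. (12) gives an upper bound, so that

$$0\le d\le Ma.\tag{13}$$

Since $a+u*a=1$, we obtain $0<D=d+u*d\le M$ for $y>0$. Integrating $a*D'=d$ gives $D(\infty)\int a=\int d>0$. ∎

### C. Core behavior

Although the force is not monotone in the core $[0,z]$, the strain it generates is.

**Lemma 3.** *If $f$ is admissible and $0<x\le z$, then $p_f(x)\ge0$, with strict inequality if $x>w-1$.*

*Proof.* Since $\mu$ is odd,

$$c^2p_f(x)=\int_0^\infty\Lambda_o(x,t)\mu(t)\,dt,\qquad\Lambda_o(x,t)=\Lambda(x-t)-\Lambda(x+t)\ge0.\tag{14}$$

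Let $\xi=z-x$ and $Y=(1-\xi)_+$. The part $t>z$ equals $\int_0^YD=\int_0^YU(Y-y)d(y)\,dy$. Thus

$$c^2p_f(x)=\int_0^{z-1}\Lambda_o(x,t)\mu(t)\,dt+\int_0^1R(\sigma)\mu(z-\sigma)\,d\sigma,$$

where

$$R(\sigma)=\Lambda_o(x,z-\sigma)-W(\sigma),\qquad W(\sigma)=\int_0^YU(Y-y)a(y+\sigma)\,dy.$$

The first integral is nonnegative. We claim that the continuous function $R/a$ is nondecreasing on $[0,1)$, and strictly increasing wherever $\Lambda_o(x,z-\sigma)>0$. By Lemma 1(a), $-W/a$ is nondecreasing. With $t=z-\sigma$, there are three cases.

- If $t\ge x$, then $\Lambda_o=\min\{2x,(1-t+x)_+\}$ is nondecreasing in $\sigma$, and $1/a$ is strictly increasing.
- If $t<x$ and $t+x<1$, then $\Lambda_o/a=2t/A(s)$, with $s=t-(z-1)\le t<1/2$. Since $tA'(s)>A(s)$ by Lemma 1(b), this is strictly increasing in $\sigma$.
- If $t<x$ and $t+x\ge1$, then $\Lambda_o=\Lambda(\sigma-\xi)$, and Lemma 1(c) gives
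$$\frac{R(\sigma)}{a(\sigma)}=c^2[h(\sigma-\xi)-h(0)]\frac{a(\sigma-\xi)}{a(\sigma)}+\int_0^\xi U(1-y)\frac{a(\sigma-\xi+y)}{a(\sigma)}\,dy.$$
By Lemma 1(a), the first term is strictly increasing and the second is nondecreasing.

This proves the claim. By Eq. (11), the second integral in $c^2p_f(x)$ equals

$$\int_0^1\Big[\frac{R(\sigma)}{a(\sigma)}-\frac{R(\ell)}{a(\ell)}\Big]a(\sigma)\mu(z-\sigma)\,d\sigma\ge0.$$

If $x>w-1$, then $\Lambda_o(x,w)>0$. The bracket then vanishes only at $\sigma=\ell$, and the integral is positive. ∎

### D. Necessity of the spinodal region

We now prove Theorem 2. Let $(x_-,x_+)=\{r>r_a\}$ and $\phi=F(r)-r_\infty$. Outside this interval, $\Lambda*\phi=c^2\phi$. By Eq. (6), $N*\phi$ is a sinusoid on each of the two half-lines. It tends to zero, so it vanishes there. Differentiating twice gives $\phi=J*\phi$ on both half-lines.

Suppose $\phi\ge0$ on $[x_-,x_+]$. A negative minimum of $\phi$ would lie outside this interval, and $\phi=J*\phi$ would propagate it to infinity, where $\phi\to0$. Hence $\phi\ge0$ everywhere. Since $N>0$ on $(-1,1)$, the equality $(N*\phi)(x_+)=0$ forces $\phi(x_+)=0$. This contradicts $\phi(x_+)=r_a-r_\infty>0$. ∎

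## IV. Construction of the waves

We prove Theorem 1 by solving simultaneously for the shape, amplitude, and width of the core.

### A. Fixed-point formulation

For $\varepsilon>0$ define

$$G_\varepsilon(\rho)=\varepsilon\,[F(r_a+\rho/\varepsilon)-r_a],$$

and set $G_0(\rho)=\gamma_\infty\rho$ for $\rho\ge0$. Let $\varepsilon_0=1/(r_b-r_a)$. By (A), $G_\varepsilon(\rho)$ is jointly continuous on $[0,\varepsilon_0]\times[0,1]$. Choose $L\ge1$ with $\gamma_1S(\pi/L)>c^2$, and put $Z=L+2$. Let $\mathcal P$ be the set of continuous nonincreasing functions on $[0,1]$ with $P(0)=1$ and $P(1)=0$.

Given $(P,\varepsilon,z)\in\mathcal P\times[0,\varepsilon_0]\times[1,Z]$, set $f(x)=G_\varepsilon(P(|x|/z))$ for $|x|\le z$. Extend $f$ evenly by solving Eq. (7) for $x>z$. This extension may jump at $z$. Using Eq. (8), define

$$I=\int_0^1b(\sigma)f(z-\sigma)\,d\sigma,\qquad\nu=\int_0^z|p_f|.$$

We map $(P,\varepsilon,z)$ to

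$$P^+(x/z)=\frac{\int_x^z|p_f|+(1-\nu)_+(1-x/z)}{\max(1,\nu)},\qquad\varepsilon^+=\Pi(\varepsilon+I),\qquad z^+=\Pi(z+1-\nu).\tag{15}$$

Here $\Pi$ denotes the nearest point of the relevant interval, as in the Poincaré–Miranda argument.

This is a continuous self-map of a closed, bounded, convex subset of $C[0,1]\times\mathbb R^2$. Since $f$ is uniformly bounded, the functions $P^+$ are uniformly Lipschitz. Schauder's theorem gives a fixed point. We show that *every* fixed point yields a wave.

At a fixed point, $\rho(x)=P(x/z)$ is $C^1$ on $[0,z]$, and $p=-\rho'$ satisfies

$$\max(1,\nu)\,p=|p_f|+(1-\nu)_+/z.\tag{16}$$

If $I>0$, then $\varepsilon=\varepsilon_0$, so $f\le0$ in the core, a contradiction. If $I<0$, then $\varepsilon=0$, so $f\ge0$ in the core, again a contradiction. Hence $I=0$, $f$ is continuous, and Eq. (7) holds at $x=z$ as well.

Next, $\rho$ does not vanish identically on $[z-1,z]$. Otherwise its first zero $x_0$ lies in $(0,z-1]$, and $f=0$ on $[x_0,\infty)$. Since $f$ has a strict sign just left of $x_0$, we get $c^2p_f(x)=\int_{x-1}^{x_0}f\ne0$ just left of $x_0+1$. But $p=0$ there, contrary to Eq. (16).

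Thus $f\not\equiv0$ on $(z-1,z)$, and $I=0$ forces it to take both signs there. A negative value implies $\varepsilon>0$. A positive value implies, by (A), that $f$ is admissible with $\rho(w)=\varepsilon(r_b-r_a)$, and that almost everywhere

$$\mu\ge\gamma_1p\ \text{ on }(0,z-1),\qquad\mu\le\gamma_2p\ \text{ on }(0,w).\tag{17}$$

Lemma 3 now removes the absolute value in Eq. (16).

Moreover, $p>0$ on $(0,z]$. Otherwise Lemma 3 places its largest zero $x_1$ in $(0,w-1]$. Then $f$ decreases strictly on $(x_1,w)$, and Eq. (14) gives $p_f(x_1)>0$, a contradiction.

### B. Selection of the width

Suppose $z=Z$ and $\nu\le1$. Equations (14), (16), and (17) give

$$c^2p(x)\ge\gamma_1\int_0^L\Lambda_o(x,t)p(t)\,dt,\qquad0<x<L.$$

Let $\varphi(x)=\sin(\pi x/L)$. Since $\varphi\le0$ on $[L,L+1]$,

$$\int_0^L\Lambda_o(x,t)\varphi(x)\,dx\ge(\Lambda*\varphi)(t)=S(\pi/L)\varphi(t),\qquad0<t<L.$$

Integrating the first inequality against $\varphi$ yields $c^2\ge\gamma_1S(\pi/L)$, contrary to the choice of $L$.

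Appendix B excludes the other extreme, $z=1$ with $\nu\ge1$. By Eq. (15), $\nu<1$ would force $z=Z$, and $\nu>1$ would force $z=1$. Therefore

$$\nu=1,\qquad1<z<Z,\qquad p=p_f.$$

Extend $\rho$ evenly, with $\rho=f$ for $|x|>z$. It is continuous, and Eq. (9) gives $\rho'=-p_f$ everywhere. Thus $c^2\rho=\Lambda*f+\text{const}$. By Lemma 2, $\rho<0$ outside the core, so $f=G_\varepsilon(\rho)$ on all of $\mathbb R$.

Consequently $r=r_a+\rho/\varepsilon$ solves Eq. (3), which also shows that it is $C^2$. It converges exponentially to $r_\infty=r_a+f_\infty/\varepsilon$. Since $f(w)=\varepsilon[F(r_b)-r_a]$, Lemma 2 gives $F(r_b)<r_\infty<r_a$. This proves statements 1 and 2.

### C. Smooth springs

Take $\delta_j\downarrow0$ and continuous laws $F_j$ with $\sup|F_j-F|\le\delta_j$ and $F_j(r)=r$ for $r\le r_a-\delta_j$. Form the map (15) with $F_j$ and $r_a-\delta_j$ in place of $F$ and $r_a$, keeping $\varepsilon_0$ and $Z$. Each map has a fixed point. The functions $G_\varepsilon$ converge uniformly, so a subsequence of these fixed points converges to a fixed point for $F$.

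The limit has $1<z<Z$, and $0<\varepsilon<\varepsilon_0$ because $r(0)>r_b$. Hence $I_j=0$ and $\nu_j=1$ for large $j$. The continuous forces $f_j$ converge locally uniformly, so $p_{f_j}\to p_f$ locally in $C^1$ by Eq. (8).

These slopes are odd, $p_f>0$ on $(0,z]$, and $c^2p_f'(0)=2[f(0)-f(1)]>0$. Therefore $p_{f_j}>0$ on $(0,z+\eta]$ for some $\eta>0$ and all large $j$. The absolute value in Eq. (16) is again redundant, and $f_j<0$ on $(z_j,z+\eta]$ by Eq. (9).

Uniform convergence gives a negative upper bound for $f_j$ on $[z+\eta,z+\eta+1]$, and Eq. (7) propagates it to infinity. The extension in Sec. IV B now gives a solitary wave for $F_j$. Since the sequence was arbitrary, a suitable $\delta_0$ exists. This completes the proof of Theorem 1. ∎

## V. Conclusions & Future Directions

We have shown that resonance with linear waves does not force a subsonic pulse in a bistable chain to radiate or stop. The mechanism is Eq. (11): the contribution of the springs in the spinodal region cancels that of the springs in Phase II. This balance can be reached at every speed in the range (4) by adjusting one control parameter, the uniform prestrain.

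The range (4) does not contain the speed $0.358$ measured in Ref. [13], and we have not shown that $r_\infty=0$ occurs for that particular spring. Below $c=2/\pi$ the kernel $J$ changes sign, so another argument is needed. Uniqueness and stability are also open. Embedded solitons in other models are often semistable [14], and we conjecture that the abrupt trapping in Ref. [13] is the departure from a slower wave of the present type.

## Appendix A: Properties of the averaging kernel

We solve Eq. (5) by monotone iteration [17], starting from $b_0=0$ and inserting $b_n$ on the right to obtain $b_{n+1}$. The iterates increase and are supported on $[0,1]$. Their masses satisfy $m_{n+1}=(1+m_n^2)/2$, so $m_n\uparrow1$. The limit $b$ is a probability density solving Eq. (5). Since $\|b-b_n\|_1=1-m_n$ is independent of $k$, $b$ depends continuously on $k$ in $L^1$.

Repeated substitution for $b(x+y)$ in Eq. (5) gives

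$$b(x)=\int_{[0,\infty)}J(x+y)\,dU(y),$$

where $dU$ includes the unit mass at zero. Indeed, the $n$th remainder has $L^1$ norm at most $\int_0^1b^{*n}\to0$. This formula gives the stated regularity and positivity of $b$, and also

$$A(s)=\frac1{c^2k^2}\int_{[0,s]}[1-\cos k(s-v)]\,dU(v),\qquad c^2(A''+k^2A)=U,\tag{A1}$$

with $A(0)=A'(0)=0$ and $A(1)=1$.

*Proof of Lemma 1(a).* Let $s/2<y<s\le1$. For $v\ge0$, the angles $k(y-v)_+\ge k(s-y-v)_+$ have sum at most $\pi$. The first therefore has the larger sine, strictly so for $0<v<y$. Hence $A'(y)>A'(s-y)$. Since $U$ is strictly increasing and subadditive,

$$2\int_0^sUA'>\frac12\int_0^s[U(y)+U(s-y)][A'(y)+A'(s-y)]\,dy\ge U(s)A(s).$$

Equation (A1) gives $c^2(A'^2+k^2A^2)=2\int_0^sUA'$, and so

$$c^2(A'^2-AA'')=2\int_0^sUA'-UA>0.$$

Thus $\log a$ is strictly concave on $[0,1)$, which is the assertion.

*Proof of (b).* For $0\le\tau\le ks<\pi$, we have $1-\cos\tau\le\tan(ks/2)\sin\tau$. Equation (A1) then gives

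$$A'/A\ge k\cot(ks/2)\ge q\cot(qs/2),\qquad k\le q\le\pi.$$

Integration from $s$ to 1 gives the first bound, and its case $q=k$ gives the second. For $s\le1/2$, taking $q=\pi$ gives $sA'/A\ge\pi/2$.

*Proof of (c).* In the sense of distributions, Eq. (A1) gives

$$c^2(a''+k^2a)=c^2[\delta'-b(0)\delta]+U(1-\cdot)\mathbf 1_{(0,1)}.$$

Reflect this identity, convolve with $a$, and use Eq. (6) and $b(0)=h(0)$. ∎

## Appendix B: Lower bound on the width

Suppose that a fixed point has $z=1$ and $\nu\ge1$. Then $\Lambda*\mu$ equals $c^2\nu p$ on $(0,1)$ and $c^2\mu$ on $(1,\infty)$. Put $\gamma=\max(1,\gamma_2)$, and define $q\in[k,\pi]$ by $S(q)=c^2/\gamma$, which is possible by Eq. (4). Integration against $\sin qx$ gives

$$\int_0^1(\gamma\nu p-\mu)\sin qx\,dx+(\gamma-1)E=0,\qquad E=\int_0^\infty D'(y)\sin q(1+y)\,dy.\tag{B1}$$

By Eq. (17), $\gamma\nu p-\mu$ is nonnegative on $(0,w)$. It is at least $|\mu|$ on $(w,1)$. For $\gamma=1$ this already contradicts Eq. (B1).

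Let $\gamma>1$. Then $S(q)\ge1/2$, so $q<2.8$. Lemma 1(b) gives

$$\sin qx=2\cot(qx/2)\sin^2(qx/2)\ge A(x)\sin q,\qquad0<x\le1.$$

The first integral in Eq. (B1) is therefore at least $M\sin q$.

To estimate $E$, write $\int_0^1a(y)e^{iqy}dy=|\hat a|e^{i\alpha}$, with $0<\alpha<q$. Transforming $a*D'=d$ gives

$$E=|\hat a|^{-1}\int_0^1d(y)\sin(q+qy-\alpha)\,dy.$$

The sine is negative only for $y>y_0=(\pi+\alpha-q)/q$, where it equals $-\sin q(y-y_0)$. There, Eq. (13) and Lemma 1(a) give $d(y)\le Ma(y_0)a(y-y_0)$. Using Lemma 1(b) and then maximizing over $\alpha$, we find

$$-E\le Ma(y_0)\sin\alpha\le M\,\frac{\alpha(2q-\pi-\alpha)_+^2}{c^2q^2}\le M\,\frac{4(2q-\pi)_+^3}{27c^2q^2}.$$

Since $\gamma-1\le2c^2-1\le c^2$, Eq. (B1) requires

$$\sin q\le\frac{4(2q-\pi)_+^3}{27q^2}.$$

This fails for $q\le\pi/2$. On $[\pi/2,2.8]$ the left side decreases and the right side increases. At $q=2.8$ the left side exceeds $0.33$ and the right side is below $0.29$. The inequality thus fails throughout, which is the required contradiction. ∎

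## Appendix C: Waves in an unstrained chain

To prove Theorem 3, we show that $r_\infty$ has opposite signs at two speeds and then treat the speed as an unknown.

**Representation of the waves.** Take $K_{II}=r_{II}=1$ and $K_S=-\kappa$, so that $r_b-r_a=1/(1+\kappa)$. Let $0<k\le1$, and take any fixed point of Eq. (15). Set $v=r-r_\infty$ and $g=r-F(r)$. The even function $g$ equals 1 on $[0,w]$, decreases to zero on $[w,z]$, and vanishes beyond $z$.

Equation (3) gives $(S-c^2)\hat v=S\hat g$. Thus $\hat g(\pm k)=0$, which forces $z\ge\pi/k$ by integration by parts. Remove the two real poles by writing

$$\frac{S(q)}{S(q)-c^2}=\frac{B}{k^2-q^2}+\hat\Gamma(q),\qquad B=\frac{k^2}{1-(k/2)\cot(k/2)}.$$

Then

$$v=\Gamma*g+BH,\qquad N*(v-g)=H,\tag{C1}$$

where $H''+k^2H=g$ and $H$ vanishes outside the support of $g$. Taylor expansion gives

$$\hat\Gamma(0)=\frac1{1-c^2}-\frac1{1-(k/2)\cot(k/2)}=\frac35+\frac{4k^2}{525}+O(k^4).$$

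The entire function $Q(q)=[S(q)-S(k)]/(k^2-q^2)$ is positive for real $q$ and $0\le k\le1$. Also, $q^2Q\to c^2$ at both ends of any horizontal strip, uniformly in $k$. By compactness, $Q$ has no zeros in some strip $|\operatorname{Im}q|\le\eta$ independent of $k$. There $\hat\Gamma$ is analytic and uniformly $O((1+|q|)^{-2})$. Shifting the contour gives $|\Gamma(x)|\le Ce^{-\eta|x|}$, uniformly in $k$.

**A steep spinodal branch.** Fix $k$ and $Z$, and let $\kappa\to\infty$. Along a subsequence, $w$ and $z$ converge and $g$ converges in $L^1$. By Eqs. (C1) and (3), $v$ converges in $C^1$. We keep the same symbols for the limits and claim that $w=z$.

Suppose $w<z$. Since $r_b-r_a\to0$, we have $v'=0$ on $[w,z]$. Let $\zeta\in[w,z]$ be the right end of the support of $g$; note that $w>2$. Put $\psi=a*(v-g)$. Equation (C1) gives $\check a*\psi=0$ on $[\zeta,\infty)$, and differentiation gives $\psi(x)=\int b(y)\psi(x+y)\,dy$ there. Since $\psi\to0$ at infinity, the maximum principle implies $\psi=0$ on $[\zeta,\infty)$.

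Differentiate $\psi=0$ once and twice, and let $x\downarrow\zeta$. The measure $\mu=g'-v'$ then satisfies

$$\int_{(\zeta-1,\zeta]}a(\zeta-t)\,\mu(dt)=0,\qquad\int_{(\zeta-1,\zeta]}h(\zeta-t)a(\zeta-t)\,\mu(dt)=-v'(\zeta)=0.$$

Here $\mu\ge0$ on $(0,w)$ and $\mu=g'\le0$ on $[w,\zeta]$. As $h$ is strictly increasing, the two identities force $\mu=0$ on $(\zeta-1,\zeta]$. This contradicts the definition of $\zeta$.

Hence $g=\mathbf 1_{[-z,z]}$ with $z\ge\pi/k$. By Eq. (C1), every limit point of $r_a-r_\infty=v(z)$ has the form

$$\int_0^{2z}\Gamma=\frac12\hat\Gamma(0)+O(e^{-2\pi\eta/k})=\frac3{10}+\frac{2k^2}{525}+O(k^4),\tag{C2}$$

with an absolute error constant.

**Selection of the speed.** Choose $k_1$ so small that the value (C2) exceeds $3/10+\delta_1$, where $\delta_1=k_1^2/525$. Given $r_a\in(3/10,3/10+\delta_1)$, choose $k_2<k_1$ so that the value (C2) is below $r_a$. Let $c_1<c_2$ be the corresponding speeds, and fix $Z$ for $c_2$.

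For large $\kappa$, every fixed point has $r_\infty<0$ at $c_1$ and $r_\infty>0$ at $c_2$. By compactness of the fixed points, as in Sec. IV C, these signs persist for all nearby trilinear laws. Such laws satisfy Eq. (4) on $[c_1,c_2]$.

For any of these laws, add the variable $c\in[c_1,c_2]$ to the map (15), with

$$c^+=\Pi(c-\varepsilon r_a-f_\infty)$$

and $f_\infty$ defined by Eq. (10). The enlarged map is continuous by Appendix A, so Schauder's theorem gives a fixed point. By Sec. IV it is a solitary wave, and $\varepsilon r_a+f_\infty=\varepsilon r_\infty$ with $\varepsilon>0$. The two signs exclude $c=c_1$ and $c=c_2$. Therefore $c$ is interior and $r_\infty=0$. ∎

## References

1. K. Bertoldi, V. Vitelli, J. Christensen, and M. van Hecke, Nat. Rev. Mater. **2**, 17066 (2017).
2. G. Friesecke and J. A. D. Wattis, Commun. Math. Phys. **161**, 391 (1994).
3. H. Schwetlick and J. Zimmer, J. Nonlinear Sci. **17**, 1 (2007).
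4. S. Katz and S. Givli, Extreme Mech. Lett. **22**, 106 (2018); Phys. Rev. E **100**, 032209 (2019).
5. G. Arioli and H. Koch, Nonlinearity **33**, 1705 (2020).
6. A. Vainchtein and L. Truskinovsky, arXiv:2406.06437.
7. A. Vainchtein, Physica D **434**, 133252 (2022).
8. L. Slepyan, A. Cherkaev, and E. Cherkaev, J. Mech. Phys. Solids **53**, 407 (2005).
9. L. Truskinovsky and A. Vainchtein, SIAM J. Appl. Math. **66**, 533 (2005).
10. H. Schwetlick and J. Zimmer, SIAM J. Math. Anal. **41**, 1231 (2009).
11. M. Herrmann, K. Matthies, H. Schwetlick, and J. Zimmer, SIAM J. Math. Anal. **45**, 2625 (2013).
12. S. Katz and S. Givli, EPL **131**, 64002 (2020).
13. H. Yasuda, E. G. Charalampidis, P. K. Purohit, P. G. Kevrekidis, and J. R. Raney, *Wave manipulation using a bistable chain with reversible impurities*, arXiv:2104.15108.
14. J. Yang, B. A. Malomed, and D. J. Kaup, Phys. Rev. Lett. **83**, 1958 (1999).
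15. T. E. Faver, R. H. Goodman, and J. D. Wright, arXiv:2002.05573, and references therein.
16. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chaps. VI, XI, and XII.
17. L. G. Arabadzhyan and N. B. Engibaryan, J. Sov. Math. **36**, 745 (1987).
18. S. Karlin, *Total Positivity* (Stanford University Press, 1968).
19. M. Herrmann, Proc. R. Soc. Edinburgh A **140**, 753 (2010).
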